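\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bX}{\bar X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem*{ranklemma}{Rank Lemma}
\newtheorem*{facts}{Facts}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{algo}{Algorithm}

\begin{document}

\title[Zero-temperature limit via a Hankel determinant]
{Zero-temperature limit of one-dimensional Gibbs states via a Hankel determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ and $\psi$ be locally constant potentials on a transitive subshift of finite type. We give a short proof of a theorem of Chazottes, Gambaudo and Ugalde: as $\beta\to+\infty$, the equilibrium state of $\beta\phi+\psi$ converges, at an exponential rate independent of $\psi$, to a combination of Markov measures whose weights can be computed in finitely many steps. The proof rests on the observation that the mean of an observable is a point where a Hankel matrix, made of sums over short periodic orbits, loses rank. The rate we obtain is explicit. We also correct the original algorithm and the original claim of uniformity over cylinders, both of which fail on a four-letter example.
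\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lattice system with several ground states need not settle on one of them, or on any fixed mixture of them, when it is cooled. In dimension one, Lipschitz potentials already provide examples whose Gibbs states have no limit at zero temperature \cite{CH}. For finite-range potentials the Gibbs states are Markov measures, and the problem becomes one about the Perron eigenvectors of a matrix whose entries are exponentials in the inverse temperature $\beta$.

\begin{question}\label{q}
Let $\phi$ and $\psi$ be locally constant. Why does the equilibrium state of $\beta\phi+\psi$ converge as $\beta\to+\infty$, how fast does it do so, and how can the limit be computed?
\end{question}

Br\'emont \cite{Br} proved convergence by means of subanalytic geometry, and Leplaideur \cite{Le} gave a dynamical proof. Chazottes, Gambaudo and Ugalde \cite{CGU} addressed all three parts of Question~\ref{q} by a renormalization procedure, supported by long estimates on periodic orbits whose period is exponentially large in $\beta$. Recently Jenkinson and Pollicott \cite{JP} found an elementary proof of convergence. They show that the mean of a locally constant function satisfies some polynomial equation whose coefficients are sums of exponentials in $\beta$, and then keep the dominant exponential.

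We follow the strategy of \cite{JP}, but reach the equation by a shorter route, which also writes it down. Informally, the idea is this. Take an observable $f$ and a number $x$, and sum $f-x$ over the points of period $k$ with their Boltzmann weights. As a function of $k$, the result satisfies a linear recurrence governed by the eigenvalues of the transition matrix. When $x$ is the mean of $f$, the Perron eigenvalue no longer contributes and the recurrence gets shorter. A Hankel determinant therefore vanishes. On an alphabet of $d$ letters it involves only periods less than $2d$, and convergence, speed and weights all follow from it.

The main theorem of \cite{CGU} has to be amended on two points.\footnote{We refer throughout to the arXiv version of \cite{CGU} dated 21 April 2010.} The particular algorithm given there can return wrong weights, so we prove the theorem with a different algorithm. Also, the error bound cannot be uniform in the length of the cylinder along a periodic orbit charged by the limit. We prove it uniformly in every other case, and up to exponentially large lengths in that one.

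\medskip\noindent\textbf{Scope of the article.}
Section~\ref{setup} fixes the notation and lists the classical facts we use. Section~\ref{main} contains the theorem, the algorithm and a comparison with earlier proofs. In Section~\ref{proof} we deduce the theorem from a lemma of linear algebra, the ``Rank Lemma'', which is proved in Section~\ref{rankproof}. The examples of Section~\ref{examples} illustrate the algorithm, show that the rate can be attained, and justify the two amendments.

\section{Settings and Generalities}\label{setup}

Let $\G=(\A,\E)$ be a strongly connected directed graph with $d$ vertices and $\emptyset\ne\E\subset\A\times\A$. Its bi-infinite paths form a transitive topological Markov chain $X\subset\A^\Z$, with shift $\sigma$. We do not assume that $X$ is mixing. Potentials are functions $\phi,\psi:\E\to\R$, regarded as functions of the coordinates $(\ba_0,\ba_1)$ of $\ba\in X$. This is the setting of \cite{CGU}. Locally constant potentials on any transitive subshift of finite type are brought to this form by taking long words as letters.

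We write $[\bb_0^n]$ for the cylinder $\{\ba\in X:\ba_i=\bb_i,\ 0\le i\le n\}$, $\Per_k(X)$ for the set of fixed points of $\sigma^k$, and $S_k\phi=\sum_{i=0}^{k-1}\phi\circ\sigma^i$. All measures are shift-invariant probability measures.

\subsection{Transition Matrices and Equilibrium States}

The pressure $P(\psi|Y)$ of $\psi$ on a subshift $Y$ is the maximum of $h(\nu)+\int\psi\,d\nu$ over the measures $\nu$ on $Y$, where $h$ is the entropy. The measures attaining it are the equilibrium states of $\psi$ on $Y$. Let $M=M_\beta$ be the matrix with entries $e^{(\beta\phi+\psi)(a,a')}$ for $(a,a')\in\E$, and $0$ elsewhere.

\begin{facts}\
\begin{enumerate}
\item The spectral radius $\rho>0$ of $M$ is a simple root of the characteristic polynomial. It has positive right and left eigenvectors $v$ and $w$, which we normalize by $w^\top v=1$. Since $\rho$ is simple, $\rho$ and $vw^\top$ are continuous in $\beta$.
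\item The potential $\beta\phi+\psi$ has a unique equilibrium state $\mu_\beta=\mu_{\beta\phi+\psi}$ on $X$. It is the Markov measure given by
\begin{equation}\label{markov}
\mu_\beta[\bb_0^n]=\rho^{-n}\,w(\bb_0)\,M(\bb_0,\bb_1)\cdots M(\bb_{n-1},\bb_n)\,v(\bb_n).
\end{equation}
\item On the weak-$*$ compact set of measures, $h$ is affine and upper semicontinuous, with values in $[0,\log d]$.
\end{enumerate}
\end{facts}

See \cite[Chapter 1]{Se} for the Perron--Frobenius theorem, \cite[Chapter II]{PT} for (2), and \cite[Chapter 8]{Wa} for (3).

\subsection{The Maximizing Subshift and its Heavy Components}\label{maxi}

Let $\bar\phi$ be the largest mean of $\phi$ along an elementary circuit of $\G$. Let $\bar\E$ be the set of arrows of the elementary circuits attaining it. Being a union of circuits, $\bar\E$ splits into strongly connected graphs $\G_J$ with disjoint vertex sets $\bar\A_J$. They define transitive chains $\bX_J$, and $\bX=\bigsqcup_J\bX_J$ is the \emph{maximizing subshift}.

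A measure maximizes $\int\phi\,d\nu$ if and only if it is carried by $\bX$. We recall the standard reason. The numbers $\nu[aa']$ form a circulation, that is, a nonnegative function on $\E$ with equal inflow and outflow at each vertex. By removing circuits one at a time, any circulation $c$ is written as a nonnegative combination of elementary circuits. Hence $\sum_{\E}c\,(\phi-\bar\phi)\le0$, with equality only if $c$ is carried by $\bar\E$. Conversely, let $c$ be carried by $\bar\E$ and let $\bar c$ be the sum of the maximizing elementary circuits. Then $\bar c-tc$ is a circulation for small $t>0$, and the inequality applied to it forces equality for $c$.

\begin{definition}[Heavy components, \cite{CGU}]
The component $\bX_J$ is \emph{heavy} if $P(\psi|\bX_J)=P(\psi|\bX)$. The heavy components are numbered $1,\dots,N_\phi$. We denote by $\nu_{\psi,J}$ the unique equilibrium state of $\psi$ on $\bX_J$, given by Fact (2) applied to $\G_J$.
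\end{definition}

\section{Main Theorem}\label{main}

\subsection{Convergence and its Speed}

Let $\delta=\delta(\A,\phi)$ be the smallest positive number of the form
\begin{equation}\label{delta}
\sum_{i=1}^m\phi(e_i)-\sum_{i=1}^m\phi(e_i'),\qquad m\le d^2,\quad e_i,e_i'\in\E,
\end{equation}
with $\delta=1$ if $\phi$ is constant. It does not depend on $\psi$, and $\delta\ge1$ when $\phi$ takes integer values.

\begin{theorem}\label{thm}
Let $X$ be a transitive topological Markov chain on $d$ letters, and let $\phi,\psi:\E\to\R$.
\begin{enumerate}
\item[(i)] As $\beta\to+\infty$, $\mu_\beta$ converges in the weak-$*$ topology to
\[
\mu_\infty=\sum_{J=1}^{N_\phi}\alpha_J\,\nu_{\psi,J},\qquad\text{where }\alpha_J\ge0\text{ and }\sum_{J=1}^{N_\phi}\alpha_J=1.
\]
\item[(ii)] Each $\alpha_J$ is computed exactly, in finitely many steps, by the algorithm of Subsection~\ref{algo}.
\item[(iii)] There is $L=L(\A,\phi,\psi)$ such that, for all $\beta\ge0$ and $n\ge0$,
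\[
\sum_{\bb_0^n\in\A^{n+1}}\big|\mu_\beta[\bb_0^n]-\mu_\infty[\bb_0^n]\big|\le L\,(n+1)\,e^{-\delta\beta/d}.
\]
\item[(iv)] Put $C=\delta/(3d)$, which is independent of $\psi$. There is $\beta_0=\beta_0(\A,\phi,\psi)$ such that, for $\beta\ge\beta_0$,
\[
\big|\mu_\beta[\bb_0^n]-\alpha_J\,\nu_{\psi,J}[\bb_0^n]\big|\le e^{-C\beta}
\]
for every cylinder meeting a heavy component $\bX_J$, with one proviso: if $\bX_J$ is a single periodic orbit and $\alpha_J>0$, we require $n\le e^{C\beta}$.
\end{enumerate}
\end{theorem}

In the case covered by the proviso, some restriction on $n$ is unavoidable, unless $X=\bX_J$ and there is no error at all. Indeed $\alpha_J\nu_{\psi,J}[\bb_0^n]$ is then a positive constant, whereas $\mu_\beta$ has no atoms, so that $\mu_\beta[\bb_0^n]\to0$ as $n\to\infty$.

\subsection{The Algorithm for the Weights}\label{algo}

Fix a function $f:\E\to[0,1]$ and put $y(\beta)=\int f\,d\mu_\beta$. The algorithm computes $\lim_{\beta\to+\infty}y(\beta)$. To obtain $\alpha_J$, take $f(a,a')=1$ if $a\in\bar\A_J$, and $f(a,a')=0$ otherwise.

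\begin{definition}[Hankel matrix of periodic sums]
For $k\ge1$ and $x\in\R$, let
\[
Z_k(\beta,x)=\sum_{\ba\in\Per_k(X)}\big(f(\ba_0,\ba_1)-x\big)\,e^{S_k(\beta\phi+\psi)(\ba)},
\]
and let $H(\beta,x)=\big(Z_{i+j+1}(\beta,x)\big)_{0\le i,j<d}$.
\end{definition}

Every minor of $H$ is a finite sum of terms $e^{s\beta}P(x)$, with $s$ real and $P$ a real polynomial. We call it \emph{null} if nothing remains once the terms with equal $s$ have been collected.

\begin{algo}\
\begin{enumerate}
\item Start with $r=d$. If all the minors of $H$ of order $r$ are null, replace $r$ by $r-1$ and repeat. Otherwise let $\Delta$ be a minor of order $r$ which is not null.
\item After dividing $\Delta$ by a constant, write
\[
\Delta(\beta,x)=\sum_{j=0}^{\ell}e^{s_j\beta}P_j(x),\qquad s_0>s_1>\dots>s_\ell,
\]
with all $P_j\neq0$ and $P_0$ monic. Let $k$ be the degree of $P_0$.
\item Let $K$ be the sum of the absolute values of the coefficients of $P_1,\dots,P_\ell$. Choose $\eta>0$ such that distinct complex roots of $P_0$ are at least $\eta$ apart. Choose $\beta_*\ge0$ with $Ke^{-\delta\beta_*}<(\eta/2)^k$.
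\item Compute $y(\beta_*)$ from \eqref{markov}, and return the root $\alpha$ of $P_0$ nearest to it.
\end{enumerate}
\end{algo}

We shall see that the recursion in (1) stops after at most $d$ passes, and that $\alpha$ is the exact limit. As in \cite{CGU}, computing means performing finitely many exact operations on numbers: arithmetic, comparisons, exponentials and logarithms, and extraction of roots of polynomials (which also yields Perron eigenvectors).

\subsection{Comparison with Earlier Proofs}

The closest work is \cite{JP}. It proves convergence for $X$ mixing and $\psi=0$, and shows that cylinders have algebraic measure in the limit. It gives neither a rate nor a way to compute the limit. The polynomial equation is obtained there from the zeta function, by way of the analytic implicit function theorem, the derivative of the pressure, and a dimension count in a finite extension of the field of quotients of exponential sums. The Rank Lemma replaces this whole chain by one computation with a real matrix at a fixed temperature. Because the resulting equation is explicit, its exponents are visibly controlled by $\phi$ alone. The passage from the equation to the limit (Step~2 below) is a quantitative version of \cite[Lemma 3.1]{JP}, and its idea belongs to that paper.

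From \cite{CGU} we take the statement and the terminology, but none of the lemmas. Our algorithm is not a renormalization. Procedures based on asymptotic expansions of the Perron eigenvector are given by Akian, Bapat and Gaubert \cite{ABG}, by Garibaldi and Thieullen \cite{GT} for graphs with few vertices, and by Iwao \cite{Iw} under a genericity condition. We need no such expansion.

The remaining ingredients are classical. The bilinear form of Section~\ref{rankproof} is a variant of Hermite's trace form \cite[Chapter 4]{BPR}, and the link between ranks of Hankel matrices and linear recurrences goes back to Kronecker. Step~3 is the usual telescoping comparison of two Markov chains. Step~4 is the usual variational argument; see, e.g., \cite[Proposition 29]{CLT}.

\section{The Rank Lemma: Proof of Theorem \ref{thm}}\label{proof}

\begin{ranklemma}
Fix $\beta$. For every $x\ne y(\beta)$ close enough to $y(\beta)$,
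\[
\rank H(\beta,y(\beta))<\rank H(\beta,x).
\]
\end{ranklemma}

The proof is given in Section~\ref{rankproof}. We now derive the theorem, using the notation of the algorithm.

\medskip\noindent\textbf{Step 1} (The Equation).
By the Rank Lemma, $H$ is not identically zero, so the recursion stops at some $r\ge1$. All minors of order greater than $r$ are null, so $\rank H\le r$ everywhere. By the Rank Lemma again, $\rank H(\beta,y(\beta))<r$. Therefore
\begin{equation}\label{eq}
\Delta(\beta,y(\beta))=0\qquad\text{for all }\beta\ge0.
\end{equation}
The entries of $H$ are affine in $x$, so $k\le d$. Let $I$ and $I'$ be the sets of rows and columns of $\Delta$. Each term in the expansion of $\Delta$ is a product of contributions of $r$ periodic points, whose periods add up to
\[
m=r+\sum_{i\in I}i+\sum_{j\in I'}j\le d+d(d-1)=d^2.
\]
Thus each $s_j$ is a sum of exactly $m$ values of $\phi$. By \eqref{delta}, $s_j\le s_0-\delta$ for $j\ge1$.

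\medskip\noindent\textbf{Step 2} (Selection of the Root).
Divide \eqref{eq} by $e^{s_0\beta}$. Since $0\le y(\beta)\le1$, we get
\[
|P_0(y(\beta))|\le Ke^{-\delta\beta}\qquad\text{for all }\beta\ge0.
\]
This excludes $P_0=1$, so $k\ge1$. The left side is the product of the distances from $y(\beta)$ to the $k$ roots of $P_0$, counted with multiplicity. Hence some root lies within $(Ke^{-\delta\beta})^{1/k}$ of $y(\beta)$, and for $\beta\ge\beta_*$ this is less than $\eta/2$. The open discs of radius $\eta/2$ about the distinct roots are disjoint, and $y$ is continuous. So $y(\beta)$ stays in the same disc for all $\beta\ge\beta_*$, namely the one centred at $\alpha$. Consequently
\begin{equation}\label{rate}
|y(\beta)-\alpha|\le(Ke^{-\delta\beta})^{1/k}\le K^{1/k}e^{-\delta\beta/d}\qquad\text{for all }\beta\ge\beta_*.
\end{equation}

\medskip\noindent\textbf{Step 3} (From Arrows to Cylinders).
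Let $\beta'\ge\beta\ge0$. Write $\mu=\mu_\beta$ and $\mu'=\mu_{\beta'}$, let $p$ and $p'$ be their transition probabilities, and put $D_n=\sum_{\bb_0^n}|(\mu-\mu')[\bb_0^n]|$. Applying \eqref{rate} to the indicator function of each arrow, we find a constant $L=L(\A,\phi,\psi)$ such that
\[
D_0\le D_1\le\tfrac12Le^{-\delta\beta/d}.
\]
(Small values of $\beta$ are covered by enlarging $L$, since $D_1\le2$.) By the Markov property,
\[
(\mu-\mu')[\bb_0^{n+1}]=(\mu-\mu')[\bb_0^n]\;p(\bb_n,\bb_{n+1})+\mu'[\bb_0^n]\;(p-p')(\bb_n,\bb_{n+1}).
\]
Summing absolute values gives $D_{n+1}\le D_n+T$, where $T=\sum_{a,a'}\mu'[a]\,|(p-p')(a,a')|$. The same identity for $n=0$ gives $T\le D_0+D_1\le2D_1$. Hence
\[
D_n\le(2n+1)D_1\le L(n+1)e^{-\delta\beta/d}.
\]
So the measure of each cylinder converges, and $\mu_\beta$ has a weak-$*$ limit $\mu_\infty$. Letting $\beta'\to+\infty$ proves (iii).

\medskip\noindent\textbf{Step 4} (Identification of the Limit).
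For every measure $\nu$ on $X$,
\[
h(\mu_\beta)+\int\psi\,d\mu_\beta\ \ge\ h(\nu)+\int\psi\,d\nu+\beta\Big(\int\phi\,d\nu-\int\phi\,d\mu_\beta\Big).
\]
Dividing by $\beta$ and passing to the limit shows that $\mu_\infty$ maximizes the integral of $\phi$. By Subsection~\ref{maxi}, it is carried by $\bX$. If $\nu$ is carried by $\bX$, the last term is nonnegative and may be dropped. Upper semicontinuity of $h$ then shows that $\mu_\infty$ is an equilibrium state of $\psi$ on $\bX$.

Put $\alpha_J=\mu_\infty(\bX_J)$. Since $h$ is affine, whenever $\alpha_J>0$ the normalized restriction of $\mu_\infty$ to $\bX_J$ also attains $P(\psi|\bX)$. Thus $\bX_J$ is heavy and this restriction is $\nu_{\psi,J}$, which proves (i). The alphabets $\bar\A_J$ being disjoint, $\alpha_J=\lim_\beta\mu_\beta\{\ba:\ba_0\in\bar\A_J\}$. So (ii) follows from \eqref{rate}.

\medskip\noindent\textbf{Final Step} (Long Cylinders).
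Let $[\bb_0^n]$ meet the heavy component $\bX_J$, so that $\mu_\infty[\bb_0^n]=\alpha_J\nu_{\psi,J}[\bb_0^n]$. Put $n_\beta=\lfloor e^{C\beta}\rfloor$, and take $\beta$ so large that $e^{C\beta}\ge4L$. If $n\le n_\beta$, then (iii) bounds the error by $2Le^{-2C\beta}\le\frac12e^{-C\beta}$. If $n>n_\beta$, then $[\bb_0^n]\subset[\bb_0^{n_\beta}]$, so both $\mu_\beta[\bb_0^n]$ and $\mu_\infty[\bb_0^n]$ lie between $0$ and
\begin{equation}\label{long}
\alpha_J\,\nu_{\psi,J}[\bb_0^{n_\beta}]+\tfrac12e^{-C\beta}.
\end{equation}
This settles the case $\alpha_J=0$.

Suppose finally that $\bX_J$ is not a single periodic orbit. Every circuit of $\G_J$ then has a vertex with at least two outgoing arrows in $\G_J$, and every path of $d$ arrows contains a circuit. Hence $\nu_{\psi,J}[\bb_0^{n_\beta}]\le\theta^{\lfloor n_\beta/d\rfloor}$, where $\theta<1$ is the largest transition probability of $\nu_{\psi,J}$ other than $1$. So \eqref{long} is at most $e^{-C\beta}$ once $\beta$ exceeds a threshold independent of the cylinder. This proves (iv). \qed

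\section{Examples}\label{examples}

In this section $\psi=0$ and $\eps=e^{-\beta}$.

\subsection{A Worked Example}

We take the first example of \cite[Section 6]{CGU}, the full shift on $\{1,2,3\}$ with
\[
M=\begin{pmatrix}1&\eps&\eps^2\\ \eps&1&\eps^2\\ \eps^2&\eps^2&1\end{pmatrix}.
\]
The heavy components are the three fixed points. Let $f(a,a')$ be the indicator of $a=3$. Then
\[
\det H=-4\eps^6(1-\eps)(1-\eps^2)^2(1+\eps-2\eps^4)\,\big[x^2(x-1)+\eps^2(8x^3-8x^2+2x)\big].
\]
The factor before the bracket does not vanish for $\beta>0$, so we may shorten the computation by applying Step~2 to the bracket alone. We have $P_0=x^2(x-1)$, $K=18$ and $\eta=1$, and the gap between the exponents is $2$. The value $\eps=1/13$ satisfies $18\eps^2<1/8$, and there $y=\frac12(1-13/\sqrt{177})\approx0.011$. The nearest root is $0$. Thus $\alpha_3=0$, and $\alpha_1=\alpha_2=\frac12$ by symmetry.

\subsection{An Example Attaining the Rate}

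Let $d\ge2$, and let $\G$ consist of the circuit $1\to2\to\dots\to d\to1$ and a loop at $1$. Put $\phi(d,1)=1$ and $\phi=0$ elsewhere. Then $\delta=1$ and $\bX$ is the orbit of period $d$, so $\mu_\infty[11]=0$. The equation $\rho^d=\rho^{d-1}+e^\beta$ gives $\rho\sim e^{\beta/d}$. Every admissible word of length $d$ contains the letter $1$, so
\[
\mu_\beta[11]=\frac{\mu_\beta[1]}{\rho}\ge\frac1{d\rho}\sim\frac1d\,e^{-\beta/d}.
\]
The exponent $\delta/d$ in Theorem~\ref{thm}(iii) therefore cannot be improved in general.

\subsection{An Example where Renormalization Fails}

For $t\in\{1,2\}$, let $\G$ and $\phi$ be defined by
\[
M=\begin{pmatrix}1&\eps^4&\eps&0\\ \eps^4&1&0&\eps\\ \eps&0&\eps&0\\ 0&\eps&0&\eps^t\end{pmatrix}.
\]
The maximizing subshift consists of the fixed points at $1$ and $2$, and both are heavy. Put $u=v(1)/v(2)$. Since $M$ is symmetric, $\mu_\beta[1]/\mu_\beta[2]=u^2$. Eliminating $v(3)$ and $v(4)$ from $Mv=\rho v$ gives
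\[
\rho=1+\frac{\eps^2}{\rho-\eps}+\frac{\eps^4}{u}=1+\frac{\eps^2}{\rho-\eps^t}+\eps^4u,
\]
and hence
\[
u-\frac1u=\frac{\eps-\eps^t}{\eps^2(\rho-\eps)(\rho-\eps^t)}.
\]
Note that $\rho\to1$ as $\eps\to0$. For $t=1$ we have $u=1$, so $(\alpha_1,\alpha_2)=(\frac12,\frac12)$. For $t=2$ we have $u\to+\infty$, so $(\alpha_1,\alpha_2)=(1,0)$.

The renormalized system of \cite[Section 4.2]{CGU} is determined by the graph, by $\bX$ and $\psi$, and by the values of $\phi$ on $\bX$ and along elementary paths with endpoints in heavy components. No such path uses the loop at $4$. That algorithm therefore returns the same weights for $t=1$ and $t=2$, and cannot be right in both cases.

The proof in \cite{CGU} relies on the assertion, made in its Appendix C, that small relative changes in the entries of an irreducible matrix cause uniformly small relative changes in its Perron eigenvectors. This is false, as one sees by comparing $\left(\begin{smallmatrix}1&\eps^2\\ \eps^2&1\end{smallmatrix}\right)$ with $\left(\begin{smallmatrix}1+\eps&\eps^2\\ \eps^2&1\end{smallmatrix}\right)$.

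The case $t=1$ also illustrates the proviso in Theorem~\ref{thm}(iv). For $\bb_0^n=11\cdots1$ we have $\alpha_1\nu_{\psi,1}[\bb_0^n]=\frac12$ for all $n$. But $\rho>1$ for every $\beta$, so $\mu_\beta[\bb_0^n]=\rho^{-n}\mu_\beta[1]\to0$ as $n\to\infty$.

\section{Proof of the Rank Lemma}\label{rankproof}

Fix $\beta$, write $y=y(\beta)$, and let $F$ be the matrix with entries $f(a,a')M(a,a')$ on $\E$ and $0$ elsewhere. By \eqref{markov} and the definition of $Z_k$,
\[
w^\top Fv=\rho y\qquad\text{and}\qquad Z_k(\beta,x)=\tr\big((F-xM)M^{k-1}\big).
\]
So $H(\beta,x)$ is the matrix, in the basis $1,z,\dots,z^{d-1}$, of the symmetric bilinear form
\[
B_x(p,q)=\tr\big((F-xM)\,p(M)\,q(M)\big)
\]
on the real polynomials of degree less than $d$.

Write the characteristic polynomial of $M$ as $(z-\rho)g(z)$. Since $\rho$ is simple, $g(\rho)\ne0$. By the Cayley--Hamilton theorem, every column of $g(M)$ is a multiple of $v$. As $w^\top g(M)=g(\rho)w^\top$, it follows that $g(M)=g(\rho)\,vw^\top$. Therefore, for every $q$,
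\[
B_x(g,q)=g(\rho)\,q(\rho)\;w^\top(F-xM)v=\rho\,g(\rho)\,q(\rho)\,(y-x).
\]
The line $\R g$ and the hyperplane $\{q:q(\rho)=0\}$ are thus complementary, and orthogonal for every $B_x$. The rank of $B_x$ is the sum of its ranks on these two subspaces. On the line, the rank is $0$ for $x=y$ and $1$ for $x\ne y$. On the hyperplane, the rank for $x$ near $y$ is at least the rank for $x=y$, because a nonzero minor stays nonzero. The lemma follows. \qed

\end{document}
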